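\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bloch Bundles of Finite-Gap Matrix Potentials\\ and the Approximation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the problem of finite-gap approximation for self-adjoint Schr\"odinger operators on the line with almost periodic $m\times m$ potentials, $m\ge2$. As soon as two independent frequencies are allowed, the uniform limits of finite-gap potentials form a nowhere dense set. This holds for Hermitian as well as for real symmetric potentials.
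\end{abstract}

The finite-gap potentials of Novikov \cite{Nov} are dense among periodic scalar potentials \cite{MO}. The almost periodic version of this statement asks for approximation on the whole line. It is known for certain classes of infinite-gap potentials, see \cite{Lev1,Lev2,GY}; for related density questions in multicomponent systems see \cite{BKM,QS}. The finite-gap theory of matrix operators was developed in \cite{Kri,Dub,GS}, but we know of no earlier answer to the approximation problem in that setting. We show that the answer is negative for every size $m\ge2$. Theorem~\ref{thm:example} gives an explicit counterexample, and Theorem~\ref{thm:main} shows that the failure is generic. The real scalar case $m=1$ is not decided here.

Our obstruction is topological. That nontrivial invariant bundles can prevent the diagonalization of an almost periodic linear system is known from \cite{BVLL,Pal}. We prove that finite-gap operators never carry such bundles, whatever their spectral curve, and that an arbitrarily small self-adjoint perturbation creates one.

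\section{Bloch Bundles of Finite-Gap Potentials and a Topological Obstruction}

\subsection{Finite-gap matrix potentials}

Let $\K$ be $\R$ or $\C$. A \emph{potential over $\K$} is a Bohr almost periodic function $V$ on $\R$ whose values are self-adjoint $m\times m$ matrices with entries in $\K$. Besides the uniform norm we use the weaker Stepanov norm
\[
\|V\|_1=\sup_{x}\int_x^{x+1}\|V(t)\|\,dt\le\|V\|_\infty .
\]

\begin{definition}\label{def:fg}
The finite-gap class $FG(\K)$ consists of the smooth potentials $V$ over $\K$ for which $H=-\partial^2+V$ commutes with a matrix differential operator
\[
B=C\partial^\nu+\sum_{j<\nu}b_j(x)\partial^j,
\]
where $\nu$ is odd, the $b_j$ are smooth and $C$ is a constant positive definite matrix.
\end{definition}

\begin{remark}
For $C=I$ this is Novikov's stationary equation for the matrix KdV hierarchy. The definition includes the almost periodic potentials among those of \cite{GS}, and among those built from Baker--Akhiezer functions \cite{Kri,Dub}. In the latter case the Riemann--Roch theorem provides a monic $B$ of large odd order. We assume nothing about the spectral curve, the frequencies of $V$ or the growth of the $b_j$. Some condition on $C$ is needed, since the square of any Dirac operator commutes with an operator of order one.
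\end{remark}

Let $\Omega$ be the Bohr compactification of $\R$, a compact connected group which contains $\R$ as a dense subgroup. Almost periodic functions are identified with continuous functions on $\Omega$. The flow $\omega\mapsto\omega+x$, $x\in\R$, is minimal: a closed invariant set is empty or equal to $\Omega$, and a continuous invariant function is constant. For the standard facts on almost periodic functions see \cite{LZ}.

Let $T(\omega,x,z)$ be the transfer matrix of $-\psi''+V(\omega+x)\psi=z\psi$, so that $Y(x)=T(\omega,x,z)Y(0)$ for $Y=(\psi,\psi')$. It is continuous in $\omega$ and entire in $z$.

\begin{definition}
The potential $V$ \emph{splits at} $z$ if there are continuous functions $s_1,\dots,s_{2m}:\Omega\to\C^{2m}$ which form a basis at every point and satisfy
\[
T(\omega,x,z)s_j(\omega)\in\C\, s_j(\omega+x),\qquad \omega\in\Omega,\ x\in\R.
\]
\end{definition}

Thus the invariant lines are required to be topologically trivial. We will often put $z=k^2$ and
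\[
Y=Ky,\qquad y=\begin{bmatrix}u\\ v\end{bmatrix},\qquad K=\begin{bmatrix}I&I\\ ikI&-ikI\end{bmatrix}.
\]
The equation becomes
\begin{equation}\label{eq:sys}
y'=\big(ik\sigma+k^{-1}A[V]\big)y,\qquad
\sigma=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\quad
A[V]=\frac1{2i}\begin{bmatrix}V&V\\-V&-V\end{bmatrix}.
\end{equation}
Note that $\|A[V]\|=\|V\|$. For real $k\neq0$ the form $h(y)=|u|^2-|v|^2$ is conserved. For a $2m\times2m$ matrix function $X(z)$ we write $\tilde X(k)=K^{-1}X(k^2)K$. The words ``block diagonal'' refer to the decomposition $y=(u,v)$.

\subsection{Bloch lines of finite-gap potentials}

For Baker--Akhiezer potentials the translation in $x$ twists the bundle of eigenfunctions by a scalar factor \cite{Kri}. We need the following consequence of this mechanism, and we prove it without any hypothesis on the curve or on the rank.

\begin{theorem}\label{thm:split}
A finite-gap potential splits at all but finitely many $z\in\C$.
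\end{theorem}

Let $\cP_d$ be the space of matrix polynomials $N(z)$ with $\tilde N(k)=O(k^d)$ as $k\to\infty$. It is finite dimensional, and $\cP_{-2}=\{0\}$. Let $\lambda_d(N)$ be the coefficient of $k^d$ in $\tilde N$. For a fixed $\omega$ we put
\[
N^x(z)=T(\omega,x,z)N(z)T(\omega,x,z)^{-1},\qquad
\cZ_d(\omega)=\{N:\ N^x\in\cP_d\ \text{for all }x\in\R\}.
\]
The map $N\mapsto N^x$ is a linear bijection of $\cZ_d(\omega)$ onto $\cZ_d(\omega+x)$. The proof of the theorem rests on three lemmas.

\begin{lemma}\label{lem:lead}
Let $V$ be any potential.
\begin{itemize}
\item[(i)] Let $X(x,k)=\tilde T(\omega,x,k)X(0,k)\tilde T(\omega,x,k)^{-1}$ be holomorphic in $|k|>k_1$ and $O(k^d)$ at infinity for each $x$. Then its coefficient of $k^d$ is block diagonal and independent of $x$.
\item[(ii)] The spaces $\cZ_d(\omega)$ form a continuous vector bundle over $\Omega$, and the space $\lambda_d(\cZ_d(\omega))$ does not depend on $\omega$.
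\end{itemize}
\end{lemma}

\begin{proof}
We compare the Laurent coefficients $X_j(x)$ in $X'=[ik\sigma+k^{-1}A[V],X]$. The powers $k^{d+1}$ and $k^d$ give $[\sigma,X_d]=0$ and $X_d'=i[\sigma,X_{d-1}]$. The left side of the last identity is block diagonal, while the right side has zero diagonal blocks. This proves (i).

The set $\{(\omega,N):N\in\cZ_d(\omega)\}$ is closed in $\Omega\times\cP_d$. Hence the set where $\dim\cZ_d(\omega)$ is maximal is closed. It is also invariant, so the dimension is constant and $\cZ_d(\omega)$ depends continuously on $\omega$. By (i) we have $\lambda_d(N^x)=\lambda_d(N)$, so the kernel of $\lambda_d$ on $\cZ_d(\omega)$ is $\cZ_{d-1}(\omega)$. The image is therefore continuous in $\omega$ and invariant, that is, constant.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $V$ be finite-gap. There are $k_0>0$ and a function
\[
\Gamma(\omega,k)=\begin{bmatrix}I&\Gamma_-\\ \Gamma_+&I\end{bmatrix},\qquad \|\Gamma_\pm\|\le\tfrac12,\quad \Gamma(\omega,\infty)=I,
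\]
continuous on $\Omega\times\{k_0\le|k|\le\infty\}$ and holomorphic in $k$, with the following properties.
\begin{itemize}
\item[(i)] $\Gamma(\omega+x,k)^{-1}\tilde T(\omega,x,k)\Gamma(\omega,k)=e^{ikx\sigma}\cU(\omega,x,k)$, where $\cU$ is block diagonal, holomorphic at $k=\infty$ and equal to $I$ there.
\item[(ii)] For each $N\in\cZ_d(\omega)$ the matrix $\hat N=\Gamma^{-1}\tilde N\Gamma$ is block diagonal.
\end{itemize}
Moreover, some $\cZ_d(0)$ contains a polynomial $N$ such that $N(z_1)$ has $2m$ distinct eigenvalues for some $z_1$.
\end{lemma}

\begin{proof}
Let $H\psi=z\psi$. Induction with \eqref{eq:sys} gives
\[
\psi^{(j)}=(ik)^j\big(u+(-1)^jv\big)+O(k^{j-1})y .
\]
The function $B\psi$ solves the same equation. Its Cauchy data at $x$ are $M^x(z)Y(x)$, where $M^x$ is a polynomial in $z$, and the last formula shows that
\[
M\in\cZ_\nu(0),\qquad \lambda_\nu(M)=i^\nu\diag(C,-C).
\]
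Let $J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$. Since $T(\bar z)^*JT(z)=J$, the polynomial $M^\sharp(z)=J^{-1}M(\bar z)^*J$ also lies in $\cZ_\nu(0)$. For real $k$ the matrix $\widetilde{M^\sharp}=\sigma\tilde M^*\sigma$ is the $h$-adjoint of $\tilde M$, so $\lambda_\nu(M^\sharp)=-\lambda_\nu(M)$. Replacing $M$ by $(M-M^\sharp)/2$, we may assume that $\tilde M$ is $h$-skew-adjoint for real $k$.

Call $L\in\cZ_\nu(\omega)$ admissible if $\lambda_\nu(L)=\lambda_\nu(M)$. For large $|k|$ let $\Pi_L(k)$ be the Riesz projection of $(ik)^{-\nu}\tilde L(k)$ for the right half-plane. It is holomorphic at infinity, with value $\diag(I,0)$. The polynomial $L^x$ is admissible at $\omega+x$, and $\Pi_{L^x}=\tilde T\Pi_L\tilde T^{-1}$.

For $N\in\cZ_d(\omega)$ consider $X=\Pi_{L^x}\widetilde{N^x}(I-\Pi_{L^x})$. Its leading coefficient has zero diagonal blocks by construction, and it is block diagonal by Lemma~\ref{lem:lead}(i). Hence $X=0$. The other corner vanishes in the same way, so $\Pi_L$ commutes with $\tilde N$. In particular, two admissible polynomials at $\omega$ have commuting projections. These agree at infinity, and therefore coincide. We denote the common projection by $\Pi(\omega,k)$.

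By Lemma~\ref{lem:lead}(ii) admissible polynomials can be chosen continuously in $\omega$. Thus $\Pi=\diag(I,0)+O(1/k)$ uniformly, and $\Pi$ is holomorphic in a domain $|k|\ge k_0$ independent of $\omega$. Its range and kernel are graphs $v=\Gamma_+u$ and $u=\Gamma_-v$. This defines $\Gamma$ and proves (ii). Both subspaces are invariant under $\tilde T$, and on them \eqref{eq:sys} reads $u'=(ik+O(1/k))u$ and $v'=(-ik+O(1/k))v$, respectively. This gives (i).

For real $k\ge k_0$ the form $h$ is positive on $\ran\Pi$ and negative on $\ker\Pi$. Hence $M(z)$ is diagonalizable for real $z\ge k_0^2$. Choose such a $z_1$ at which the rank of the map $X\mapsto[M(z),X]$ is maximal. By Cramer's rule, every matrix commuting with $M(z_1)$ is the value at $z_1$ of a polynomial $N(z)$ commuting with $M(z)$. We choose $N(z_1)$ with distinct eigenvalues, and $d$ with $N\in\cP_d$. As $\tilde N$ commutes with $\Pi(0,k)$, item (i) gives $\widetilde{N^x}=O(k^d)$. The function $N^x$ is entire, so it belongs to $\cP_d$ by Liouville's theorem.
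\end{proof}

\begin{lemma}\label{lem:extend}
Let $V$ be finite-gap. Every element of $\cZ_d(0)$ is the value at $0$ of a continuous section $N(\omega)\in\cZ_d(\omega)$ with $N(\omega+x)=N(\omega)^x$.
\end{lemma}

\begin{proof}
For real $k\ge k_0$ we equip $\C^{2m}$ with the scalar product in which $\ran\Pi(\omega,k)$ and $\ker\Pi(\omega,k)$ are orthogonal, and which equals $h$ on the first space and $-h$ on the second. The matrices $\tilde T$ are isometries for these products. With the associated Hilbert--Schmidt norm,
\[
\|N\|^2_\omega=\int_{k_0}^{k_0+1}\|\tilde N(k)\|^2_{HS}\,dk
\]
defines a continuous scalar product on the bundle $\cZ_d$, which is preserved by $N\mapsto N^x$. So $\mathcal W_j=\cZ_j\ominus\cZ_{j-1}$ is a continuous invariant bundle. By Lemma~\ref{lem:lead}, $\lambda_j$ maps each of its fibres bijectively onto one fixed space, and is preserved by $N\mapsto N^x$. The preimage of a fixed element is thus a continuous invariant section. It remains to note that $\cZ_d(0)=\bigoplus_{j\le d}\mathcal W_j(0)$.
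\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $N(\omega,z)$ be the invariant extension of the polynomial found in Lemma~\ref{lem:gamma}. Its characteristic polynomial is invariant, hence independent of $\omega$, and its discriminant has finitely many zeros. For any other $z$ the eigenspaces of $N(\omega,z)$ are $2m$ invariant line bundles over $\Omega$. We have to show that they are trivial. Continuation of an eigenvalue along a path which avoids the zeros of the discriminant does not change the isomorphism class of its bundle. So we may assume that $|z|$ is large.

Choose an integer $q$ such that, for $k=t^{-q}$, all eigenvalues $\mu_j(t)$ are meromorphic at $t=0$. The eigenprojection
\[
\mathcal E_j(\omega,t)=\prod_{l\ne j}\frac{\hat N(\omega,k)-\mu_l(t)}{\mu_j(t)-\mu_l(t)}
\]
is block diagonal and continuous in $\omega$. It is holomorphic in a fixed punctured disc, with a pole of bounded order at $t=0$. By Lemma~\ref{lem:gamma}(i),
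\[
\mathcal E_j(\omega+x,t)=\cU\,\mathcal E_j(\omega,t)\,\cU^{-1},\qquad \cU=I+O(t).
\]
Let $t^r$ be the lowest power whose Laurent coefficient does not vanish identically on $\Omega$. This coefficient is invariant, so it is a constant matrix $\mathcal E_*\neq0$, and $t^{-r}\mathcal E_j(\omega,t)\to\mathcal E_*$ uniformly as $t\to0$. If $\mathcal E_*\xi\ne0$ and $t$ is small, then $K\Gamma\mathcal E_j(\omega,t)\xi$ is a nowhere vanishing section of the $j$-th line bundle.
\end{proof}

\subsection{Slowly varying potentials}

We detect invariant bundles by monotone quadratic forms, as is customary in the theory of exponential dichotomies \cite{Cop}.

\begin{lemma}\label{lem:cone}
Let $V\in FG(\K)$, $E\in\R$ and $\rho>0$. Let $S$ be a continuous Hermitian $2m\times2m$ matrix function on $\Omega$ such that
\begin{equation}\label{eq:cone}
T(\omega,1,E)^*S(\omega+1)T(\omega,1,E)>\rho^2S(\omega),\qquad\omega\in\Omega.
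\end{equation}
Assume that $\langle S(0)Y,Y\rangle>0$ for some $Y\in\K^{2m}$. Then there is a continuous $s:\Omega\to\K^{2m}$ with $\langle Ss,s\rangle>0$ everywhere.
\end{lemma}

\begin{proof}
By compactness \eqref{eq:cone} survives a small change of $E$. Due to Theorem~\ref{thm:split} we may therefore assume that $V$ splits at $E$. If $\K=\R$, then $T$ is real, and we replace $S$ by its entrywise real part. This preserves \eqref{eq:cone} and the values of the form on real vectors.

For $\omega\in\Omega$ and $Y\neq0$ put
\[
Y_n=\rho^{-n}T(\omega,n,E)Y,\qquad g_n=\langle S(\omega+n)Y_n,Y_n\rangle .
\]
Then $g_{n+1}-g_n\ge c|Y_n|^2$ with a constant $c>0$. Consequently, all $g_n$ are positive if and only if $Y_n\to0$ as $n\to-\infty$. Likewise, all $g_n$ are negative if and only if $Y_n\to0$ as $n\to+\infty$.

Fix $j$. Let $Z$ and $Z_+$ be the sets where $\langle Ss_j,s_j\rangle\ge0$ and $\langle Ss_j,s_j\rangle>0$, respectively. We have $Z+1\subset Z_+\subset Z$. In the compact group $\Omega$ the point $-1$ lies in the closure of the positive integers, so $Z-1\subset Z$ as well. Hence $Z=Z_+$, and this set is open and closed. Since $\Omega$ is connected, $\langle Ss_j,s_j\rangle$ is either positive everywhere or negative everywhere.

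If it were negative for all $j$, then $Y_n\to0$ as $n\to+\infty$ for every $Y$, and $S(0)$ would be negative definite. So some $s=s_j$ is positive. This proves the lemma for $\K=\C$.

Let $\K=\R$. Then $\bar s$ is positive and spans an invariant line, too. The set where $s$ and $\bar s$ are proportional is closed and invariant. If it is empty, then $Y=s+\bar s$ never vanishes and $Y_n\to0$ as $n\to-\infty$. Thus $s+\bar s$ is the required section. Otherwise $\bar s=\chi s$ with a continuous unimodular $\chi$. By Bohr's theorem on the argument, $\chi(x)=e^{i(ax+\gamma(x))}$ with $a\in\R$ and a real almost periodic $\gamma$. Then $e^{i(ax+\gamma(x))/2}s(x)$ is almost periodic, real and positive.
\end{proof}

As a source of nontrivial bundles we take the matrix function from \cite{QWZ},
\[
\Phi(\varphi)=\begin{bmatrix}1-\cos\varphi_1-\cos\varphi_2&\sin\varphi_1-i\sin\varphi_2\\
\sin\varphi_1+i\sin\varphi_2&\cos\varphi_1+\cos\varphi_2-1\end{bmatrix},\qquad \varphi\in\mathbb T^2=(\R/2\pi\mathbb Z)^2 .
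\]
We have $\Phi^2=\delta^2I$, where $\delta^2=1+2(1-\cos\varphi_1)(1-\cos\varphi_2)$, so $1\le\delta\le3$. Put $\Phi_0=\Phi/\delta$ and $P=(I+\Phi_0)/2$. The first column of the rank one projection $P$ vanishes only at $\varphi=0$, and this zero is simple. Hence the line bundle $\ran P$ has Chern number $\pm1$. For $\beta=(\beta_1,\beta_2)$ we write $\beta x=(\beta_1x,\beta_2x)$.

\begin{lemma}\label{lem:top}
If $\beta_1,\beta_2$ are rationally independent, then there is no almost periodic $\xi:\R\to\C^2$ with $\inf_x|P(\beta x)\xi(x)|>0$.
\end{lemma}

\begin{proof}
Otherwise we may take $\xi$ to be a trigonometric polynomial. Complete $\beta_1,\beta_2$ to rationally independent numbers $\beta_1,\dots,\beta_l$ whose rational span contains the frequencies of $\xi$. For a suitable positive integer $q$ we have $\xi(x)=\xi_0(\beta_1x/q,\dots,\beta_lx/q)$ with $\xi_0$ continuous on $\mathbb T^l$. By Kronecker's theorem, $P(q\theta_1,q\theta_2)\xi_0(\theta)\ne0$ on all of $\mathbb T^l$. Setting $\theta_3=\dots=\theta_l=0$, we get a nowhere vanishing section of a line bundle over $\mathbb T^2$ with Chern number $\pm q^2$. This is impossible.
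\end{proof}

\begin{theorem}\label{thm:example}
Let $m=2$, and let $\beta_1,\beta_2$ be rationally independent with $|\beta_1|+|\beta_2|\le1/20$. Then
\[
\|\Phi(\beta\,\cdot)-F\|_\infty>1/2\qquad\text{for all }F\in FG(\C).
\]
Moreover, for each $\eta<1$ and all sufficiently small rationally independent $\beta_1,\beta_2$ we have $\|\Phi_0(\beta\,\cdot)-F\|_\infty>\eta$ for all $F\in FG(\C)$.
\end{theorem}

\begin{proof}
Let $V$ be either of the two potentials. Assume that $F\in FG(\C)$ and $\|V-F\|_\infty\le\eta<1$. We abbreviate $\Phi_0=\Phi_0(\beta x)$ and $b=|\beta_1|+|\beta_2|$. Then $\|F\|_\infty\le4$, $\Phi_0V\ge I$ and $\|\Phi_0'\|\le b$. Take $ik=\kappa>1$ in the system \eqref{eq:sys} for $F$, and multiply the solution by $e^{-\kappa x}$. The result satisfies
\[
u'=\frac{F(u+v)}{2\kappa},\qquad v'=-2\kappa v-\frac{F(u+v)}{2\kappa}.
\]
For $g=\langle\Phi_0u,u\rangle-|v|^2$ we obtain
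\[
g'\ge\Big(\frac{1-\eta}\kappa-b\Big)|u|^2-\frac8\kappa|u||v|+\Big(4\kappa-\frac4\kappa\Big)|v|^2 .
\]
The right side is positive definite if
\[
\Big(\frac{1-\eta}\kappa-b\Big)\Big(4\kappa-\frac4\kappa\Big)>\frac{16}{\kappa^2}.
\]
This holds for $\eta=1/2$, $\kappa=4$ and $b\le1/20$. For any $\eta<1$ it holds if we first take $\kappa$ large and then $b$ small.

The inequality extends to all points of $\Omega$. Integrating it over $[0,1]$, we get \eqref{eq:cone} for $F$ with $E=-\kappa^2$, $\rho=e^\kappa$ and $S=(K^{-1})^*\diag(\Phi_0,-I)K^{-1}$. Lemma~\ref{lem:cone} gives a continuous $(u,v)$ on $\Omega$ with $\langle\Phi_0u,u\rangle>|v|^2$. Then $Pu$ never vanishes, contrary to Lemma~\ref{lem:top}.
\end{proof}

\begin{remark}
We have $\|\Phi_0\|_\infty=1$. So, as $\beta\to0$, no finite-gap potential approximates $\Phi_0(\beta\,\cdot)$ essentially better than $F=0$ does.
\end{remark}

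\section{The Approximation Problem: Generic Case}

\subsection{Statement of the result}

For an additive subgroup $\fM\subset\R$ let $AP_\fM(\K)$ be the space of potentials over $\K$ whose frequencies lie in $\fM$. The choice $\fM=\R$ gives all potentials. The frequencies of the approximating finite-gap potentials remain unrestricted.

\begin{theorem}\label{thm:main}
Let $m\ge2$, let $\K$ be $\R$ or $\C$, and let $\fM$ contain two rationally independent numbers. Let $V\in AP_\fM(\K)$.
\begin{itemize}
\item[(i)] For every $r>0$ there is $V_1\in AP_\fM(\K)$ such that
\[
\|V_1-V\|_\infty\le r\qquad\text{and}\qquad\|V_1-F\|_1\ge r/10\quad\text{for all }F\in FG(\K).
\]
\item[(ii)] Let $V$ have almost periodic derivatives of all orders. Then $V$ is the limit, uniformly with each derivative, of smooth elements of $AP_\fM(\K)$ which have positive $\|\cdot\|_1$-distance from $FG(\K)$.
\end{itemize}
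In particular, the limits of finite-gap potentials are nowhere dense in $AP_\fM(\K)$, both in the uniform and in the Stepanov norm. Among the potentials in \textup{(ii)} the same is true in the $C^\infty$ topology.
\end{theorem}

The construction of Theorem~\ref{thm:example} is not small, and for $m=2$ it has no real counterpart. We therefore pass to a high energy $k^2$ and couple the waves $u$ and $v$ by a resonant perturbation, as one does to open a gap, cf.\ \cite{Mos}. The nontrivial bundle will sit in the slowly varying amplitude of this perturbation.

\subsection{Definition of the perturbation}

Fix a trigonometric polynomial $V_0\in AP_\fM(\K)$ and an integer $n\ge1$. From now on $k$ is real and large, and all estimates are uniform in $x$. Let $\cC(u,v)=(\bar v,\bar u)$. The vector $Ky$ is real if and only if $\cC y=y$.

\begin{lemma}\label{lem:nf}
There are an almost periodic matrix function $G(x)=I+O(1/k)$ and constant Hermitian matrices $\Lambda_\pm=kI+O(1/k)$ with eigenvalues in $\fM$, such that the substitution $y=Gy_1$ transforms the system \eqref{eq:sys} for $V_0$ into
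\[
y_1'=\big(\diag(i\Lambda_+,-i\Lambda_-)+O(k^{-n-2})\big)y_1 .
\]
If $\K=\R$, then $G$ commutes with $\cC$ and $\Lambda_-=\overline{\Lambda_+}$.
\end{lemma}

\begin{proof}
Let $\fg$ be the real Lie algebra of $h$-skew-adjoint matrices. For $\K=\R$ we require in addition that they commute with $\cC$. The algebra $\fg$ contains $i\sigma$ and $A[V_0]$, and it contains the block diagonal and the off-diagonal part of each of its elements.

Assume that the coefficient matrix has the form $ik\sigma+\sum_{l\ge1}k^{-l}A_l(x)$, where the $A_l$ are $\fg$-valued trigonometric polynomials which are constant and block diagonal for $l<j$. This is true for $j=1$. Substitute $\exp(k^{-j}X_1+k^{-j-1}X_2)$, where $X_1$ is block diagonal, $X_2$ is off-diagonal, and both are $\fg$-valued trigonometric polynomials. The form of the system and the terms with $l<j$ are preserved, while $A_j$ is replaced by
\[
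A_j-X_1'+[i\sigma,X_2].
\]
We choose $X_2$ to cancel the off-diagonal part of $A_j$, and $X_1$ to reduce its block diagonal part to the mean value.

After $n+1$ steps we arrive at the required form. The group $\fM$ is dense in $\R$, so a change of $\Lambda_\pm$ by $O(k^{-n-2})$ moves their eigenvalues into $\fM$. For $\K=\R$ we make this change so that $\Lambda_-=\overline{\Lambda_+}$ is preserved.
\end{proof}

Next we define the amplitude $Q(\varphi)$. For $\K=\C$ we take $Q=P$. For $\K=\R$ let $e$ be a unit vector in $\ran P(\varphi)$, and put
\[
f=\begin{bmatrix}0&1\\-1&0\end{bmatrix}\bar e,\qquad Q=ef^T+fe^T .
\]
This symmetric matrix does not depend on the choice of $e$, so it is smooth in $\varphi$. The vectors $e,f$ are orthonormal, and $Q\bar e=f$, $Q\bar f=e$. Hence
\begin{equation}\label{eq:real}
Q\bar\xi=\xi\iff\xi=ae+\bar af\ \text{ for some }a\in\C .
\end{equation}
If $m>2$, we extend $P$ and $Q$ by zeros to $m\times m$ matrices. In all cases $Q$ is a partial isometry.

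A dense subgroup of $\R$ is generated by its elements in any neighbourhood of $0$. Therefore $\fM$ contains rationally independent $\beta_1,\beta_2$ with $|\beta_j|\le k^{-n-2}$. We write $Q(x)$ for $Q(\beta x)$.

\begin{definition}
Let $\varepsilon=\varepsilon(k)$ be bounded, with $\varepsilon\ge k^{-n}$. Put $R_\pm(x)=e^{ix\Lambda_\pm}$ and
\begin{equation}\label{eq:W}
W=i\varepsilon\big(R_+QR_--R_-^{-1}Q^*R_+^{-1}\big).
\end{equation}
\end{definition}

The function $W$ is Hermitian and its frequencies lie in $\fM$. For $\K=\R$ we have $R_-=R_+^T$, so $R_+QR_-$ is symmetric and $W$ is real. Thus $W\in AP_\fM(\K)$, and
\begin{equation}\label{eq:Wsize}
\|W\|_\infty\le2\varepsilon,\qquad\|W^{(l)}\|_\infty=O(\varepsilon k^l)\quad\text{for each fixed }l.
\end{equation}

\subsection{Main Lemma}

\begin{lemma}\label{lem:main}
For all sufficiently large $k$,
\[
\|V_0+W-F\|_1>\tfrac29\,\varepsilon\qquad\text{for all }F\in FG(\K).
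\]
\end{lemma}

\begin{proof}
Suppose that $F=V_0+W+U\in FG(\K)$ and $\|U\|_1\le2\varepsilon/9$. The constants below do not depend on $U$. Put
\[
\tau=\frac{\varepsilon}{2k},\qquad\cR=\diag(R_+,R_-^{-1}),\qquad\cD=\begin{bmatrix}0&Q\\Q^*&0\end{bmatrix}.
\]
Note that $\cR$ is unitary and $k^{-n-2}=O(\tau/k)$. By Lemma~\ref{lem:nf}, the substitution $y=G\cR w$ transforms the system \eqref{eq:sys} for $F$ into $w'=\Xi w$, where
\[
\Xi=k^{-1}\cR^{-1}G^{-1}A[W+U]\,G\cR+O(\tau/k).
\]
In particular, $\int_x^{x+1}\|\Xi\|=O(\tau)$.

For $0\le t\le1$ we have $R_\pm(x+t)=e^{ikt}R_\pm(x)+O(1/k)$ and $Q(x+t)=Q(x)+O(\tau/k)$. Insert \eqref{eq:W} into
\[
\cR^{-1}A[W]\cR=\frac1{2i}\begin{bmatrix}R_+^{-1}WR_+&R_+^{-1}WR_-^{-1}\\-R_-WR_+&-R_-WR_-^{-1}\end{bmatrix}.
\]
The first term of $W$ gives $\varepsilon Q/2$ in the upper right block, and the second gives $\varepsilon Q^*/2$ in the lower left block. Up to $O(\varepsilon/k)$, all other terms depend on $t$ only through a factor $e^{\pm2ikt}$ or $e^{\pm4ikt}$. Hence their integrals over $0\le t\le1$ are $O(\varepsilon/k)$. The contribution of $U$ to the integral of $\Xi$ has norm at most $(1+O(1/k))\|U\|_1/k$. It follows that the transfer matrix of $w'=\Xi w$ from $x$ to $x+1$ is
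\begin{equation}\label{eq:step}
\Theta(x)=I+\tau\big(\cD(x)+\Delta(x)\big),\qquad\|\Delta(x)\|\le\tfrac49+O(1/k).
\end{equation}

The eigenvalues of the Hermitian matrix $\cD$ lie in $\{1,0,-1\}$. Let $S_0=\cD^2+\cD-I$. This matrix equals $I$ on $\ker(\cD-I)$ and $-I$ on the orthogonal complement, so that $S_0(2\cD-I)\ge I$. Since $S_0(x+1)=S_0(x)+O(\tau/k)$, formula \eqref{eq:step} yields
\begin{align*}
\Theta^*S_0(x+1)\Theta-e^\tau S_0(x)&=\tau\big(S_0(2\cD-I)+\Delta^*S_0+S_0\Delta\big)+O(\tau/k)\\
&\ge\tau\big(\tfrac19-O(1/k)\big)I\ \ge\ \tfrac{\tau}{10}I
\end{align*}
for large $k$. All matrices here are almost periodic, so the inequality extends to $\Omega$. With $\mathcal G=KG\cR$, this is \eqref{eq:cone} for the potential $F$ and
\[
E=k^2,\qquad\rho^2=e^\tau,\qquad S=(\mathcal G^{-1})^*S_0\,\mathcal G^{-1}.
\]

The space $\ker(\cD-I)$ consists of the vectors $(\xi,Q^*\xi)$ with $\xi\in\ran Q$. For $\K=\R$ the matrices $G$, $\cR$ and $\cD$ commute with $\cC$. So $\mathcal Gw$ is real exactly when $\cC w=w$, and by \eqref{eq:real} the space $\ker(\cD-I)$ contains a nonzero vector of this kind. Thus Lemma~\ref{lem:cone} applies in both cases. It gives a continuous $w$ on $\Omega$ with $\langle S_0w,w\rangle>0$, and with $\cC w=w$ if $\K=\R$.

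The orthogonal projection $(\xi,Q^*\xi)$ of $w$ onto $\ker(\cD-I)$ is continuous and nowhere zero. If $\K=\C$, then $P\xi=\xi\ne0$. If $\K=\R$, then this projection is fixed by $\cC$, so $Q\bar\xi=\xi$. By \eqref{eq:real} we have $\xi=ae+\bar af$ with $a\neq0$, and $P\xi=ae\ne0$. In either case $P\xi$ never vanishes on $\Omega$, which contradicts Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i) choose a trigonometric polynomial $V_0\in AP_\fM(\K)$ with $\|V-V_0\|_\infty\le r/90$. Take $n=1$, $\varepsilon=r/2$ and a large $k$, and put $V_1=V+W$. By \eqref{eq:Wsize} we have $\|V_1-V\|_\infty\le r$. By Lemma~\ref{lem:main},
\[
\|V_1-F\|_1\ge\frac r9-\frac r{90}=\frac r{10}\qquad\text{for all }F\in FG(\K).
\]

For (ii) fix $l$. A Bochner--Fej\'er sum of $V$ gives a trigonometric polynomial $V_0\in AP_\fM(\K)$ as close to $V$ in the $C^l$ norm as we wish. Take $n=l+1$ and $\varepsilon=k^{-n}$. By \eqref{eq:Wsize}, $W\to0$ in the $C^l$ norm as $k\to\infty$, while $V_0+W$ has positive distance from $FG(\K)$ by Lemma~\ref{lem:main}.

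Finally, the potentials at positive $\|\cdot\|_1$-distance from $FG(\K)$ form an open set in each of the three topologies. We have just shown that this set is dense.
\end{proof}

\begin{remark}
The only property of $F$ used in Lemma~\ref{lem:cone} is that it splits at a dense set of real energies. So Theorem~\ref{thm:main} remains true if we add to $FG(\K)$ every potential which has, for a dense set of real energies, a basis of Floquet solutions $Y=e^{\lambda x}s(x)$ with almost periodic $s$. The argument needs two independent frequencies for Lemma~\ref{lem:top}, and $m\ge2$ for the definition of $Q$.
\end{remark}

\end{document}
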